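\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\numberwithin{claim}{theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\SCF}{\mathrm{SCF}}
\newcommand{\SCVF}{\mathrm{SCVF}}
\newcommand{\GL}{\mathrm{GL}}
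\newcommand{\SL}{\mathrm{SL}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\eps}{\varepsilon}

\title[Imaginaries in arbitrary imperfection degree]{Imaginaries in separably closed valued fields of arbitrary imperfection degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, separably closed valued fields, elimination of imaginaries, canonical bases, metastability}
\subjclass[2020]{Primary: 03C60; Secondary: 12J20, 03C45, 03C10}

\begin{document}

\begin{abstract}
We classify the imaginaries of separably closed valued fields in the language of valued fields, for every imperfection degree, finite or infinite. They are coded by homothety classes of modules over the valuation ring, in the vector spaces built from the field by direct sums, tensor products and restriction of scalars along the Frobenius. Lines in these spaces code the imaginaries of the pure field. We also show that in the imperfect case the geometric sorts do not suffice, even together with all imaginaries of the pure field, and that the theory is metastable exactly when the imperfection degree is at most one.
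\end{abstract}

\maketitle

\section{Introduction}

Haskell, Hrushovski and Macpherson \cite{HHM06} proved that the theory $\ACVF$ of algebraically closed non-trivially valued fields eliminates imaginaries once one adds the \emph{geometric sorts}: the lattices $s\subseteq K^n$ and the elements of their reductions $s/\m s$. Their theorem has been followed by classifications of the imaginaries in large classes of henselian fields of characteristic zero \cite{HRK,RKV}, and in perfect bounded pseudo algebraically closed valued fields \cite{Gon}. Much less is known about imperfect fields.

For $e\in\N\cup\{\infty\}$, let $\SCVF_{p,e}$ be the theory of separably closed non-trivially valued fields of characteristic $p>0$ and imperfection degree $e$. Throughout this paper it is considered in the language of valued fields alone. Hils, Kamensky and Rideau \cite{HKR} showed that the geometric sorts suffice when $e$ is finite and the language is enriched by a $p$-basis or by $e$ commuting Hasse derivations. They left the unenriched theory open, for finite as well as for infinite $e$, and proposed to look for a classification relative to the imaginaries of the underlying field. The definable sets are understood for all $e$ \cite{Hon16}, and spaces of definable types have recently been studied \cite{HH}, but we know of no further progress on imaginaries. We solve the problem for every $e$.

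\medskip

Let us describe the sorts. If $W$ is a vector space over $K\models\SCVF_{p,e}$, let $F_*W$ be the group $W$ with the scalar multiplication $\alpha\cdot w=\alpha^pw$. The \emph{natural spaces} are the vector spaces obtained from $K$ by finitely many applications of $\oplus$, $\otimes_K$ and $F_*$. The \emph{height} of such a space is the nesting depth of $F_*$ in its construction. A \emph{standard module} in $W$ is a submodule, over the valuation ring $\cO$, of the form
\[
Ke_1\oplus\dots\oplus Ke_a\oplus\cO e_{a+1}\oplus\dots\oplus\cO e_{a+b}\oplus\m e_{a+b+1}\oplus\dots\oplus\m e_{a+b+c},
\]
where the $e_i$ are linearly independent and $\m$ is the maximal ideal. We write $\bB(W)$ for the set of standard modules in $W$ up to multiplication by $K^\times$. It contains the set $\bP(W)$ of lines. For natural $W$ these sets are interpretable if $e$ is finite, and are countable unions of interpretable sets in general.

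\begin{theoremA}[Theorem~\ref{T:main}]
For every $e\in\N\cup\{\infty\}$, the theory $\SCVF_{p,e}$ eliminates imaginaries down to the sorts $\bB(W)$, where $W$ ranges over the natural spaces.
\end{theoremA}

This is a relative classification: the span of a standard module is an imaginary of the pure field, and the valuation contributes only a module inside this finite dimensional space. When $e$ is finite and a $p$-basis is named, every natural space has a definable basis, and one recovers \cite[Theorem~A]{HKR} from \cite{HHM06}.

The imaginaries of the pure field can be described as well. The theory $\SCF_{p,e}$ of separably closed fields eliminates imaginaries when $e$ is finite and a $p$-basis is named \cite{Del}. We are not aware of an earlier explicit classification for infinite $e$.

\begin{theoremB}[Theorem~\ref{T:SCF}]
For every $e\in\N\cup\{\infty\}$, each imaginary of $\SCF_{p,e}$ is interdefinable with a line in a natural space.
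\end{theoremB}

The proof of Theorem~A has two parts. The first, which also gives Theorem~B, replaces the $\lambda$-functions by a construction that needs no $p$-basis. It attaches to each type of $\SCF_{p,e}$ a canonical tower of projective varieties in finite dimensional subspaces of natural spaces. The valued problem then becomes a problem about an algebraically closed valued field together with a vector space that has no distinguished basis. Reducing to $\ACVF$ is also the strategy of \cite{HKR}; what is new is that it can be done equivariantly.

The second part eliminates the imaginaries of this two-sorted structure (Theorem~\ref{T:linear}). We code definable types by valuations on spaces of polynomials, and finite sets by definable types, following ideas of Hrushovski \cite{Hru14} and Johnson \cite{Joh}. Their criterion cannot be applied, however, because definable types are not dense. We compensate by showing that a definable linear group is bounded modulo an algebraic subgroup. This rests on the Peterzil--Steinhorn subgroups of Kamensky, Starchenko and Ye \cite{KSY,Ye}.

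\medskip

The last part of the paper shows that the new sorts and the change of method are both needed. The most direct reading of the proposal in \cite{HKR} would be that the geometric sorts and the imaginaries of the pure field together suffice. This is false, and no bound on the height repairs it.

\begin{theoremC}[Theorem~\ref{T:sharp}]
Let $e\geq1$ and $n\in\N$. Some imaginary of $\SCVF_{p,e}$ is not interdefinable with any tuple made of imaginaries of the pure field and of elements of sorts $\bB(W)$ with $W$ of height at most $n$. In particular, the geometric sorts and the imaginaries of the pure field do not suffice.
\end{theoremC}

The enriched theories of \cite{HKR} have density of definable types and are metastable. We determine when this remains true without the enrichment.

\begin{theoremD}[Theorem~\ref{T:meta}]
Each of the following holds in $\SCVF_{p,e}$ if and only if $e\leq1$: density of definable types, the invariant extension property, and metastability over the value group.
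\end{theoremD}

Section~\ref{S:prelim} collects the known results we use and introduces the sorts. Section~\ref{S:linear} treats $\ACVF$ with a vector space. Section~\ref{S:SCF} computes canonical bases in $\SCF_{p,e}$ and proves Theorem~B, and Section~\ref{S:SCVF} proves Theorem~A. Theorems~C and~D are proved in Sections~\ref{S:sharp} and~\ref{S:meta}.

\section{Preliminaries}\label{S:prelim}

If $S$ is a subset of a field of characteristic $p$ and $q$ is a power of $p$, we put $S^{(q)}=\{x^q\mid x\in S\}$ and $S^{(\infty)}=\bigcap_qS^{(q)}$. For a $K$-vector space $W$ and an extension $K'/K$, we put $W_{K'}=W\otimes_KK'$. Valuations are written additively, and the value group is denoted by $\Gamma$.

\subsection{Imaginaries}
We work in sufficiently saturated and homogeneous models, and $\dcl$ and $\acl$ include imaginaries. We often identify a definable set $X$ with its code $\code{X}$. Accordingly, an automorphism \emph{fixes} a set if it maps it onto itself. Two imaginaries are interdefinable exactly when they are fixed by the same automorphisms.

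\begin{remark}\label{R:finite}
If $s\in\acl(\eps)$ and $\eps\in\dcl(s)$, then $\eps$ is interdefinable with the finite set of conjugates of $s$ over $\eps$.
\end{remark}

Definable types are understood to be global. The following is the left transitivity used in \cite{Hru14,Joh}.

\begin{fact}\label{F:trans}
Let $X$ and $Z\subseteq X\times Y$ be $A$-definable. Suppose that $X$ contains an $\acl(A)$-definable type and that, for each $x\in X$, the fibre $Z_x$ contains an $\acl(Ax)$-definable type. Then $Z$ contains an $\acl(A)$-definable type.
\end{fact}

\subsection{Valued fields}
All the non-trivially valued fields in which we consider modules have divisible value group. We write a standard module as
\[
M=D\oplus\bigoplus_{1\leq j\leq b}\cO e_j\oplus\bigoplus_{b<j\leq b+c}\m e_j,
\]
where $D$ is the largest subspace contained in $M$, and we call $(e_j)$ an \emph{adapted family}. Let $U$ be the span of $M$. The $e_j$ give a basis of the lattice $\Lambda=\{x\in U/D\mid\m x\subseteq M/D\}$, and $b$ is the dimension of $(M/D)/\m\Lambda$ over the residue field. So the \emph{shape} $(\dim D,b,c)$ depends only on $M$.

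\begin{lemma}\label{L:modules}
Let $M$ be a standard module in a finite dimensional space $E$.
\begin{enumerate}
\item If $e'_j\in e_j+D+\sum_l\m e_l$ for all $j$, then $(e'_j)$ is also adapted to $M$.
\item If $x\in E\setminus M$, there is $f\in E^\vee$ with $f(x)=1$ and $f(M)\subseteq\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the two families give the same basis of $\Lambda/\m\Lambda$. For (2), choose a basis of $E$ in which $M=\prod_iI_i$, each $I_i$ being $0$, $\m$, $\cO$ or the whole field. Some coordinate $x_i$ is not in $I_i$, and $f(y)=y_i/x_i$ works.
\end{proof}

\begin{fact}\label{F:ACVF}
Let $L\models\ACVF$.
\begin{enumerate}
\item $\ACVF$ eliminates quantifiers, and the residue field is stably embedded as a pure algebraically closed field \cite{HHM06}.
\item The dimension of the Zariski closure of a definable set is definable in families \cite{vdD}.
\item Every definable $\cO$-submodule of $L^m$ is standard \cite{HHM06,Joh}.
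\item Every non-empty definable $X\subseteq L^m$ contains an $\acl(\code X)$-definable type \cite{Hru14,Joh}.
\end{enumerate}
\end{fact}

The \emph{generic type of $\cO^m$} says that the residues of the coordinates are algebraically independent over the residue field of the base. It is $\emptyset$-definable and invariant under $\GL_m(\cO)$.

\subsection{Separably closed fields}
The parametrized $\lambda$-functions give the coefficients $x_I$ in $x=\sum_Ix_I^pb^I$ when $b$ is a finite $p$-independent tuple and $x\in K^{(p)}(b)$, and take the value $0$ otherwise. A subfield $E\subseteq K$ is closed under them if and only if $K/E$ is separable.

\begin{fact}\label{F:SC}
Let $e\in\N\cup\{\infty\}$.
\begin{enumerate}
\item $\SCF_{p,e}$ is complete and stable, and eliminates quantifiers once the parametrized $\lambda$-functions are added \cite{Woo,Del}.
\item $\SCVF_{p,e}$ is complete, and eliminates quantifiers in the language of rings with these functions and the relation $v(x)\leq v(y)$ \cite{Hon16}.
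\item If $K\models\SCVF_{p,e}$, then every $K^{(q)}$ is dense in the algebraic closure of $K$. If $K$ is $\omega$-saturated, so is $K^{(\infty)}$ \cite{Hon13}, \cite[Section~2]{HKR}.
\end{enumerate}
\end{fact}

Thus, in either theory, a separable extension of models is elementary. Also, an isomorphism between two subfields (valued subfields, in the second theory) over which the ambient model is separable is an elementary map.

\begin{lemma}\label{L:invariant}
Let $K$ be a universal domain for $\SCF_{p,e}$ or for $\SCVF_{p,e}$, let $X\subseteq K^m$ be non-empty and definable, and let $A=\acl(\code X)$. There is a complete type over $K$ in the language of rings which is consistent with $X$ and fixed by $\Aut(K/A)$.
\end{lemma}

\begin{proof}
Enumerate the ring formulas as $\varphi_i(x;y)$, $i\in\N$. We construct a decreasing chain of non-empty closed $\Aut(K/A)$-invariant sets $Q_i$ of ring types over $K$. Let $Q_0$ be the set of types consistent with $X$. By stability, the image of $Q_i$ in $S_{\varphi_i}(K)$ has finitely many points of maximal Cantor--Bendixson rank, and each of them is definable. Their canonical parameters have finite orbits over $A$, so they lie in $A$. Choose one of these points and let $Q_{i+1}$ be its preimage in $Q_i$. The unique element of $\bigcap_iQ_i$ is as required.
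\end{proof}

\subsection{Natural spaces}\label{SS:natural}
Let $K\models\SCF_{p,e}$. Every automorphism of the field $K$ acts semilinearly on each natural space $W$. We regard the construction of $W$ from $K$ as part of its data.

The space $W$ is the increasing union of the images of equivariant maps $\pi_n\colon K^{m_n}\to W$, such that each relation $\sum_{i\leq r}\alpha_i\pi_n(u_i)=0$ is $\emptyset$-definable in the ring $K$. This follows by induction, the cases of $K$, $\oplus$ and $F_*$ being clear. For $W\otimes W'$, take at stage $n$ the sums of $n$ tensors $w\otimes w'$ with $w$ and $w'$ from stage $n$. To express $\sum_iw_i\otimes w_i'=0$, write the $w_i$ in terms of a maximal independent subfamily, which turns the equation into linear relations among the $w'_i$.

It follows that the finite dimensional subspaces of $W$ are imaginaries of the pure field. If $K$ is valued, the homothety classes of standard modules of a given shape, with a basis from a given stage, form an interpretable set. These sets are the sorts meant by $\bB(W)$. A finite dimensional subspace is its own homothety class, so it is an element of $\bB(W)$.

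\begin{remark}\label{R:geometric}
A standard module $M\subseteq W$ is interdefinable with the class of $\cO\oplus M$ in $\bB(K\oplus W)$. If $s\subseteq K^n$ is a lattice, a coset $x+\m s$ is interdefinable with the standard module $\cO(1,x)+(0\oplus\m s)$. Hence the geometric sorts are coded in natural spaces of height $0$.
\end{remark}

We will also use three classical constructions, as in \cite[Proposition~5.2]{Hru12}.

\begin{remark}\label{R:lines}
Let $E$ be a vector space.
\begin{enumerate}
\item A subspace with basis $u_1,\dots,u_r$ determines, and is determined by, the line in $E^{\otimes r}$ spanned by $\sum_{\pi}\operatorname{sgn}(\pi)\,u_{\pi(1)}\otimes\dots\otimes u_{\pi(r)}$. This formula also embeds $\bigwedge^rE$ into $E^{\otimes r}$, in any characteristic.
\item A tuple of lines determines, and is determined by, their tensor product.
\item If $E$ is finite dimensional, a set of $k$ lines in $E$ determines, and is determined by, their product in $\Sym^kE$, by unique factorization. The preimage of this product is a subspace of $E^{\otimes k}$.
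\end{enumerate}
\end{remark}

\section{Algebraically closed valued fields with a vector space}\label{S:linear}

In this section $L$ is a model of $\ACVF$, of any characteristic.

\subsection{Definable linear groups}
The next proposition is a consequence of Ye's work on $\mu$-stabilizers \cite{Ye}, which builds on \cite{KSY}. We give a direct proof along the same lines. For almost simple groups, see also \cite{GHM}.

\begin{proposition}\label{P:PS}
Every unbounded definable subgroup $H$ of $\SL_m(L)$ contains an infinite Zariski closed subgroup.
\end{proposition}

\begin{proof}
Let $G$ be the Zariski closure of $H$. By quantifier elimination, $H$ is a finite union of intersections of a Zariski closed set with a valuatively open set. So $H$ has non-empty interior in $G$, and is therefore open in $G$.

Some coordinate is unbounded on $H$. By compactness and model completeness, there are an extension $L'=L(t)^{\mathrm{alg}}$ with $v(t)<\Gamma(L)$ and a point $a\in H(L')$ having $t$ as a coordinate. Let $\cO'$ be the ring of those $x\in L'$ with $v(x)\geq\gamma$ for some $\gamma\in\Gamma(L)$. It is a proper valuation ring containing $L$, so its residue field is $L$. Let $\st$ be its residue map. Since $H$ is open, the kernel of $\st\colon G(\cO')\to G(L)$ is contained in $H(L')$.

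Let $C\subseteq G$ be the locus of $a$ over $L$, a closed irreducible curve, and put
\[
Z=\st\bigl(C(L')a^{-1}\cap G(\cO')\bigr).
\]
We claim that $Z$ is infinite. The ring $R=\cO'\cap L(a)$ is a discrete valuation ring; let $\varpi$ be a uniformizer. Let $c$ be a generic point of $C$ over $L'$, and let $A$ be the $R$-algebra generated by the entries of $ca^{-1}$. The specialization $c\mapsto a$ maps $A$ onto $R$, so $\varpi$ is not a unit of $A$. A prime $\mathfrak p$ minimal over $\varpi$ has height one, and by the dimension formula $A/\mathfrak p$ has transcendence degree one over $L$. Choose a valuation ring of $L(a,c)$ dominating $A_{\mathfrak p}$. It lies over $R$, so it extends to a valuation ring of $L'(c)$ lying over $\cO'$. For this valuation, $ca^{-1}$ is integral and its residue is not in $G(L)$. The claim follows by model completeness, applied to $(L',\cO')$.

If $c\in C(L')$ and $ca^{-1}\in G(\cO')$, then $c\notin G(\cO')$. So $c$ is generic in $C$ over $L$, and $\cO'$ induces on $L(c)\cong L(C)$ one of the finitely many places of $C$ at infinity. For such a place $P$, let $C_P$ be the set of points of $C(L')$ that induce it. This set is definable in $(L',\cO')$, using a function on $C$ that vanishes at $P$ and at no other place at infinity. All points of $C_P$ have the same type over $L$ for the valuation $v$, because on $L(c)$ this valuation is the composite of $P$ with the valuation of $L$.

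Choose $P$ such that $Z_P=\st(C_Pa^{-1}\cap G(\cO'))$ is infinite. By Fact~\ref{F:ACVF}(1) for $(L',\cO')$, the set $Z_P$ is constructible. Fix $g=\st(ca^{-1})\in Z_P$, with $c\in C_P$. Then $g^{-1}ca^{-1}\in\ker(\st)$, so $g^{-1}c\in H(L')$. The same then holds for every point of $C_P$, and it follows that $g^{-1}Z_P\subseteq H$. Thus $H$ contains an irreducible locally closed curve, which we may translate to pass through $1$. The group it generates is Zariski closed \cite[Proposition~2.2]{Bor}.
\end{proof}

\begin{corollary}\label{C:bounded}
Let $H\leq\GL_n(L)$ be definable. There is a definable homomorphism $\rho\colon H\to\GL_m(\cO)$, for some $m$, whose kernel is Zariski closed in $\GL_n(L)$.
\end{corollary}

\begin{proof}
Let $N\subseteq H$ be a connected closed subgroup of maximal dimension. Two connected closed subgroups generate a connected closed subgroup, so $N$ is the largest one contained in $H$. Hence it is normal in $H$ and in the Zariski closure $G$ of $H$. By Chevalley's theorem \cite[Theorem~5.6]{Bor}, there is a morphism $\rho\colon G\to\SL_m$ whose kernel on $L$-points is $N$. If $\rho(H)$ contained an infinite closed subgroup, its preimage would be a closed subgroup contained in $H$, of larger dimension than $N$. So $\rho(H)$ is bounded, by Proposition~\ref{P:PS}.

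The module $M=\bigcap_{g\in\rho(H)}g\cO^m$ is therefore definable, bounded and of full rank. By Fact~\ref{F:ACVF}(3), $\{x\mid\m x\subseteq M\}$ is a lattice, and it is fixed by $\rho(H)$. It remains to conjugate $\rho$.
\end{proof}

\subsection{Coding definable types}
Let $V$ be an $L$-vector space of finite dimension $n\geq1$, and consider the two-sorted structure $(L,V)$. Until the end of the section we take it to be a universal domain. Once a basis is named, $V$ is just $L^n$. So $L$ is stably embedded as a pure model of $\ACVF$, and Fact~\ref{F:ACVF}(4) holds in $(L,V)$ for subsets of $L^m$. A \emph{tensor space} is a finite direct sum of spaces $V^{\otimes i}\otimes(V^\vee)^{\otimes j}$.

\begin{proposition}\label{P:types}
Let $E$ be a tensor space and $r$ a definable type on $\bP(E)$. There are standard modules $R_d$, $d\in\N$, in tensor spaces such that an automorphism fixes $r$ if and only if it fixes every $R_d$.
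\end{proposition}

\begin{proof}
Let $y$ be a non-zero vector on a line realizing $r$. View the elements of $E_d=(E^\vee)^{\otimes d}$ as forms of degree $d$, and write $f\preceq g$ if $v(f(y))\leq v(g(y))$. These preorders on the $E_d$ are definable and do not depend on $y$. By quantifier elimination they determine $r$. Put
\[
R_d=\{\phi\in\End(E_d)\mid h\preceq\phi(h)\text{ for all }h\in E_d\}.
\]
This is a definable, hence standard, module in a tensor space. It suffices to recover $\preceq$ from $R_d$. As $0\preceq g$ holds if and only if $f\preceq g$ for all $f\neq0$, it is enough to show, for $f\neq0$, that $f\preceq g$ if and only if $g\in R_df$.

One implication is clear, so assume $f\preceq g$. If $f(y)=0$, choose any linear form $\mu$ on $E_d$ with $\mu(f)=1$. Then $g(y)=0$, so the map $h\mapsto\mu(h)g$ lies in $R_d$, and it sends $f$ to $g$. If $f(y)\neq0$, then $B=\{h\mid v(h(y))>v(f(y))\}$ is a definable module that does not contain $f$. By Lemma~\ref{L:modules}(2), there is $\mu$ with $\mu(f)=1$ and $\mu(B)\subseteq\m$. Whenever $\mu(h)\neq0$ we have $h/\mu(h)\notin B$, so $h\preceq\mu(h)f\preceq\mu(h)g$. Again $h\mapsto\mu(h)g$ lies in $R_d$.
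\end{proof}

\subsection{Elimination of imaginaries}
The following lemma replaces density of definable types. The type it produces lives on a space of cosets of an algebraic group, and not on the set of bases itself.

\begin{lemma}\label{L:cover}
For every imaginary $\eps$ of $(L,V)$, there are a tensor space $E$, an $\acl(\eps)$-definable type $r$ on $\bP(E)$ and a $\emptyset$-definable function $g$ such that $r(z)\vdash g(z)=\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal B\subseteq V^n$ be the set of bases, viewed as isomorphisms $L^n\to V$. Write $\eps=h(b_0,l_0)$, where $h$ is $\emptyset$-definable, $b_0\in\mathcal B$ and $l_0$ is a tuple from $L$. For a tuple $l$ from $L$, put
\[
X_l=\{b\in\mathcal B\mid h(b,l)=\eps\}.
\]
The group $\GL(V)$ acts on $(L,V)$ by automorphisms that are the identity on $L$, and it acts simply transitively on $\mathcal B$. So $X_{l_0}$ is an orbit of the stabilizer of $\eps$ in $\GL(V)$. In other words, $X_{l_0}=b_0H$ for a definable subgroup $H\leq\GL_n(L)$.

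Let $\rho\colon H\to\GL_m(\cO)$ be given by Corollary~\ref{C:bounded}. Its kernel is cut out in $\GL_n$ by polynomials of degree at most $d$, for some $d$. After enlarging $l_0$, we have $H=H_{l_0}$ and $\rho=\rho_{l_0}$ for $\emptyset$-definable families $(H_l)$ and $(\rho_l)$. Let $S$ be the set of $l$ such that:
\begin{itemize}
\item $H_l$ is a subgroup of $\GL_n(L)$ and $X_l$ is a right $H_l$-orbit;
\item $\rho_l\colon H_l\to\GL_m(\cO)$ is a homomorphism, whose kernel $N_l$ is cut out in $\GL_n$ by polynomials of degree at most $d$.
\end{itemize}
The set $S$ is non-empty and $\eps$-definable, so it contains an $\acl(\eps)$-definable type.

Fix $l\in S$. Let $P_l$ be the quotient of $X_l\times\GL_m(\cO)$ by the relations $(bk,u)\sim(b,\rho_l(k)u)$, for $k\in H_l$. It is an $\eps l$-definable right $\GL_m(\cO)$-torsor, and $b\mapsto[b,1]$ embeds $Y_l=X_l/N_l$ into it. The generic type of $\cO^{m^2}$ concentrates on $\GL_m(\cO)$ and is invariant under left translation. Its image under $u\mapsto\pi u$ is therefore independent of $\pi\in P_l$, and is an $\eps l$-definable type on $P_l$. Over any $\pi\in P_l$, the set $Y_l$ is in definable bijection with a subset of $L^{m^2}$, so it contains an $\acl(\eps l\pi)$-definable type. By Fact~\ref{F:trans}, $Y_l$ contains an $\acl(\eps l)$-definable type. Applying that fact again gives an $\acl(\eps)$-definable type of pairs $(l,y)$ with $l\in S$ and $y\in Y_l$.

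Such a $y$ is a subset $bN_l$ of $\mathcal B$, cut out by polynomials on $V^n$ of degree at most $d$. So it is interdefinable with the subspace of $\bigoplus_{i\leq d}((V^n)^\vee)^{\otimes i}$ of all tensors that vanish on it. The tuple $l$ is interdefinable with the line spanned by $(1,l)$. By Remark~\ref{R:lines}, $(l,y)$ is interdefinable with a line $z$ in a tensor space. Finally $\eps=h(b,l)$ for every $b\in y$, so $\eps\in\dcl(z)$.
\end{proof}

\begin{lemma}\label{L:finite}
Let $\Sigma$ be a finite set of standard modules of the same shape in a tensor space $E$. There are a tensor space $E'$ and a definable type $r$ on $\bP(E')$ which is fixed by exactly the automorphisms that fix $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{M_1,\dots,M_k\}$. Let $D_i$ be the largest subspace of $M_i$, and let $(e_{ij})_{j\leq b+c}$ be adapted to $M_i$. In an elementary extension, choose $t$ with $0<v(t)<\gamma$ for all positive $\gamma\in\Gamma(L)$. Then choose $u=(u_{ij})$ realizing the generic type of $\cO^{k(b+c)}$ over $L(t)$. The type of $(t,u)$ over $L$ is definable. Consider the affine subspaces
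\[
A_i=D_i+\sum_{j\leq b}u_{ij}e_{ij}+t\sum_{j>b}u_{ij}e_{ij}
\]
of the extension of $E$.

The type of $(A_1,\dots,A_k)$ over $(L,V)$ does not depend on the adapted families. Indeed, modulo $D_i$, two families adapted to $M_i$ differ by a matrix $g\in\GL_{b+c}(\cO(L))$ with $g_{lj}\in\m(L)$ for $j\leq b<l$. Let $\Delta=\operatorname{diag}(1,\dots,1,t,\dots,t)$, with $b$ entries equal to $1$. Changing the family amounts to multiplying $(u_{ij})_j$ by $\Delta^{-1}g\Delta$. By the choice of $t$, this matrix lies in $\GL_{b+c}(\cO(L(t)))$, so the type of $u$ over $L(t)$ is unchanged. That type is also invariant under permutations of the index $i$. Hence the type of the set $\{A_1,\dots,A_k\}$ depends only on $\Sigma$.

Conversely, let $f\in E^\vee$, with coefficients in $L$. Each of the conditions $f(A_i)\subseteq\m$ and $f(M_i)\subseteq\m$ says that $f(D_i)=0$, that $f(e_{ij})\in\m$ for $j\leq b$, and that $f(e_{ij})\in\cO$ for $j>b$. By Lemma~\ref{L:modules}(2), the type of $A_i$ determines $M_i$. So the $A_i$ are distinct, and the type of $\{A_1,\dots,A_k\}$ determines $\Sigma$.

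Each $A_i$ is interdefinable with the span of $\{1\}\times A_i$, and these spans have the same dimension. By Remark~\ref{R:lines}, the set $\{A_1,\dots,A_k\}$ is interdefinable with a line in a tensor space. Let $r$ be the type of this line.
\end{proof}

\begin{theorem}\label{T:linear}
Every imaginary of $(L,V)$ is interdefinable with a standard module in a tensor space.
\end{theorem}

\begin{proof}
Let $\eps$ be an imaginary. Apply Proposition~\ref{P:types} to the type given by Lemma~\ref{L:cover}. The resulting modules lie in $\acl(\eps)$, and $\eps$ is definable over finitely many of them, hence over their direct sum $M$. By Remark~\ref{R:finite}, $\eps$ is interdefinable with the finite set $\Sigma$ of conjugates of $M$ over $\eps$. By Lemma~\ref{L:finite} and Proposition~\ref{P:types}, $\Sigma$ is interdefinable with a family of standard modules. Finitely many of them suffice, and we take their direct sum.
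\end{proof}

The module lies in $\dcl(\eps)$, so the theorem holds in every model $(L,V)$, saturated or not.

\section{Canonical bases in separably closed fields}\label{S:SCF}

In this section $K$ is a universal domain for $\SCF_{p,e}$, and $K'\succ K$ is sufficiently saturated and homogeneous over $K$. Natural spaces are formed over $K$. An automorphism $\tau$ of $K'$ with $\tau(K)=K$ acts on $W_{K'}$ by $\tau|_K\otimes\tau$.

Let $x$ be a line in $W_{K'}$. Its \emph{support} $\supp(x)$ is the smallest subspace $V\subseteq W$ with $x\subseteq V_{K'}$; it is finite dimensional. We write $K(x)$ for the field generated over $K$ by the ratios of the coordinates of $x$ in a basis of $W$. Note that $K(x\otimes y)=K(x)K(y)$.

The next lemma is an intrinsic substitute for the $\lambda$-functions. The key point is that the $p$-th tensor power of a vector known up to a scalar is known up to a $p$-th power.

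\begin{lemma}\label{L:plus}
To every natural space $W$ and line $x\subseteq W_{K'}$ one can attach a natural space $W^+$ and a line $x^+\subseteq W^+_{K'}$ such that:
\begin{enumerate}
\item the construction commutes with the automorphisms of $K'$ that map $K$ onto itself;
\item $K(x)$ is contained in the $K(x\otimes x^+)^{(p)}$-span of a subset of $K'$ that is linearly independent over $K'^{(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\widetilde K=KK'^{(p)}$, and let $(\beta_k)$ be a basis of $K$ over $K^{(p)}$ with $\beta_0=1$. Since $K'/K$ is separable, $(\beta_k)$ is also a basis of $\widetilde K$ over $K'^{(p)}$. So for every $K$-vector space $N$, the map $w\otimes\alpha\mapsto w\otimes\alpha^p$ is a bijection
\begin{equation}\label{E:weil}
(F_*N)_{K'}\longrightarrow N_{\widetilde K}.
\end{equation}
It turns multiplication by $\alpha\in K'$ into multiplication by $\alpha^p$.

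Let $m+1=\dim\supp(x)$ and $d=(m+1)p$. Let $Z$ be the smallest $\widetilde K$-subspace of $(W^{\otimes d})_{\widetilde K}$ whose $K'$-span contains $x^{\otimes d}$, and let $r=\dim Z$. Let $\omega\in(W^{\otimes dr})_{\widetilde K}$ span the line attached to $Z$ by Remark~\ref{R:lines}(1). It is well defined up to a factor in $\widetilde K^\times$, so the set $K'^{(p)}\omega^{\otimes p}$ depends only on $x$. Under \eqref{E:weil}, this set corresponds to a line $x^+$ in $W^+_{K'}$, where
\[
W^+=F_*(W^{\otimes drp}).
\]
No choice is involved in $x^+$, which proves (1).

For (2), let $w_0,\dots,w_m$ be a basis of $\supp(x)$, and let $\sum_i\xi_iw_i$ span $x$, with $\xi_0=1$. The line $x^{\otimes d}$ is spanned by $\sum_I\xi_Iw_I$, where $I$ runs over $\{0,\dots,m\}^d$, the $w_I$ are the corresponding tensor products, and the $\xi_I$ run over the monomials of degree at most $d$ in $\xi_1,\dots,\xi_m$. Choose $I_1,\dots,I_r$ such that the $\mu_j=\xi_{I_j}$ form a basis of the $\widetilde K$-span of these monomials, and write
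\[
\xi_I=\sum_jc_{Ij}\mu_j,\qquad c_{Ij}=\sum_kc_{Ijk}^p\beta_k,\qquad c_{Ijk}\in K'.
\]
The vectors $z_j=\sum_Ic_{Ij}w_I$ form a basis of $Z$, and we may use them to define $\omega$. The coordinates of $\omega$ are then the $r\times r$ minors of the matrix $(c_{Ij})$. The rows $I_1,\dots,I_r$ of this matrix form the identity matrix. So $1$ and all the $c_{Ij}$ occur among the coordinates of $\omega$, and hence among those of $\omega^{\otimes p}$.

Multiplying a basis of $W^{\otimes drp}$ by the $\beta_k$ gives a basis of $W^+$. In this basis, $x^+$ is spanned by a vector whose coordinates include $1$ and all the $c_{Ijk}$. Thus $c_{Ijk}\in E$, where $E=K(x\otimes x^+)$.

The products $\beta_k\mu_j$ are linearly independent over $K'^{(p)}$. Their $E^{(p)}$-span is a vector space over $KE^{(p)}$ that contains every $\xi_I$. Now $K(x)$ is spanned over $K(\xi_1^p,\dots,\xi_m^p)\subseteq KE^{(p)}$ by the monomials whose exponents are all less than $p$, and these have degree at most $d$. This proves (2).
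\end{proof}

\begin{definition}\label{D:tower}
Let $a\in K'^m$. The \emph{tower} of $a$ is the sequence of lines $x_n\subseteq(W_n)_{K'}$ given by $W_0=K^{m+1}$, $x_0=K'(1,a)$ and
\[
W_{n+1}=W_n\otimes W_n^+,\qquad x_{n+1}=x_n\otimes x_n^+.
\]
We put $K\langle a\rangle=\bigcup_nK(x_n)$ and, for $d\geq1$, $V_{n,d}=\supp(x_n^{\otimes d})\subseteq W_n^{\otimes d}$.
\end{definition}

\begin{proposition}\label{P:Cb}
Let $a\in K'^m$.
\begin{enumerate}
\item The extension $K'/K\langle a\rangle$ is separable.
\item An automorphism $\sigma$ of $K$ fixes $\tp(a/K)$ if and only if it fixes every $V_{n,d}$. In that case it extends to an automorphism of $K'$ fixing $a$ and every $x_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $E=K\langle a\rangle$. By Lemma~\ref{L:plus}(2), any finitely many elements of $E$ lie in the $E^{(p)}$-span of a set that is independent over $K'^{(p)}$. If they are linearly dependent over $K'^{(p)}$, they are therefore dependent over $E^{(p)}$. This proves (1).

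If $\sigma$ fixes $\tp(a/K)$, it extends to an automorphism of $K'$ fixing $a$. This extension fixes every $x_n$ by Lemma~\ref{L:plus}(1), so $\sigma$ fixes every $V_{n,d}$.

Conversely, suppose that $\sigma$ fixes every $V_{n,d}$. It acts semilinearly on the forms on $V_{n,1}$. A form of degree $d$ vanishes on $x_n$ exactly when, viewed as a linear form on $V_{n,1}^{\otimes d}$, it vanishes on $V_{n,d}$. So $\sigma$ preserves the homogeneous ideal of $x_n$, and
\[
\tau_n\bigl(f(x_n)/g(x_n)\bigr)=(\sigma f)(x_n)/(\sigma g)(x_n)
\]
defines an automorphism $\tau_n$ of $K(x_n)$. It is the only embedding of $K(x_n)$ into $K'$ that extends $\sigma$ and fixes the line $x_n$. Since $\tau_{n+1}$ fixes $x_n\otimes x_n^+$, it fixes $x_n$, and so it extends $\tau_n$. The union of the $\tau_n$ is an automorphism of $E$ that extends $\sigma$ and fixes $a$. By (1) and Fact~\ref{F:SC}(1) it is elementary, so $\sigma$ fixes $\tp(a/K)$.
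\end{proof}

\begin{theorem}\label{T:SCF}
Every imaginary of $\SCF_{p,e}$ is interdefinable with a line in a natural space.
\end{theorem}

\begin{proof}
Let $\eps$ be the code of a class $X\subseteq K^m$ of a $\emptyset$-definable equivalence relation. Let $a$ realize a type given by Lemma~\ref{L:invariant}. By Proposition~\ref{P:Cb}, the spaces $V_{n,d}$ lie in $\acl(\eps)$. An automorphism fixing all of them fixes $\tp(a/K)$, and hence the class $X$. So $\eps$ is definable over finitely many $V_{n,d}$, and by Remark~\ref{R:lines} over one line $\ell\in\acl(\eps)$ in a natural space $W$.

Let $\ell_1,\dots,\ell_k$ be the conjugates of $\ell$ over $\eps$, and let $U$ be their sum. By Remarks~\ref{R:finite} and~\ref{R:lines}(3), $\eps$ is interdefinable with the pair formed by $U$ and a subspace of $U^{\otimes k}\subseteq W^{\otimes k}$. This pair is again interdefinable with a line.
\end{proof}

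\section{Elimination of imaginaries in $\SCVF_{p,e}$}\label{S:SCVF}

From now on $K$ is a universal domain for $\SCVF_{p,e}$, and $L\models\ACVF$ is its algebraic closure. Automorphisms of $K$ are understood to preserve the valuation. Each of them extends uniquely to $L$. If it fixes a finite dimensional subspace $V$ of a natural space, it induces an automorphism of $(L,V_L)$.

\begin{proposition}\label{P:descent}
Let $V\neq0$ be a finite dimensional subspace of a natural space $W$, and let $\eta$ be an imaginary of $(L,V_L)$. There are a natural space $W'$ and $s\in\bB(W')$ such that an automorphism of $K$ fixing $V$ fixes $\eta$ if and only if it fixes $s$.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:linear}, we may replace $\eta$ by a standard module $M\subseteq T_L$, where $T$ is a tensor space on $V$. Let $D$ be its largest subspace and $U$ its span.

We first reduce to the case where $D$ and $U$ are defined over $K$. Both are defined over $K^{1/q}$ for some power $q$ of $p$. The map $x\mapsto x^q$ from $T_L$ to $\Sym^qT_L$ is additive and injective, and it raises coordinates to the power $q$. As $L$ is perfect, it sends $M$ onto a standard module whose largest subspace and span are defined over $K$. The preimage of that module in $T_L^{\otimes q}$ has the same property and is interdefinable with $M$, so we replace $M$ by it.

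Since $K$ is dense in $L$, Lemma~\ref{L:modules}(1) now gives an adapted family of $M$ inside $T$. So $M_0=M\cap T$ is a standard module over $K$, and $M=\cO(L)M_0$ because $K$ and $L$ have the same value group. Hence $M$ and $M_0$ are fixed by the same automorphisms.

It remains to remove the duals from $T$. Let $n=\dim V$ and $\delta=\bigwedge^nV$. We have canonical embeddings $\delta\subseteq V^{\otimes n}$ and $V^\vee\otimes\delta\cong\bigwedge^{n-1}V\subseteq V^{\otimes(n-1)}$. For large $b$, they embed $(K\oplus T)\otimes\delta^{\otimes b}$ into a direct sum of tensor powers of $V$, and so into a natural space $W'$. This embedding commutes with the automorphisms that fix $V$. Let $s$ be the homothety class of $(\cO\oplus M_0)\otimes\omega$, where $\omega$ spans $\delta^{\otimes b}$; it does not depend on $\omega$. An automorphism $\sigma$ fixing $V$ fixes $s$ if and only if $\cO\oplus\sigma M_0=\alpha(\cO\oplus M_0)$ for some $\alpha\in K^\times$. Such an $\alpha$ must be a unit, so the condition says that $\sigma M_0=M_0$.
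\end{proof}

\begin{theorem}\label{T:main}
Every imaginary of $\SCVF_{p,e}$ is interdefinable with a finite tuple of elements of sorts $\bB(W)$, with $W$ natural.
\end{theorem}

\begin{proof}
Let $\eps$ be the code of a class $X\subseteq K^m$ of a $\emptyset$-definable equivalence relation, and let $A=\acl(\eps)$. Let $\mathfrak q$ be a ring type over $K$ given by Lemma~\ref{L:invariant}. Choose a large $K'\succ K$, sufficiently saturated and homogeneous also as a pure field, and choose $a\in X(K')$ realizing $\mathfrak q$. Let $(x_n)$ be the tower of $a$.

We keep the field $K'$ fixed and let its valuation vary. For every valuation $w$ on $K'$ extending $v|_K$, the valued field $K'_w=(K',w)$ is a model of $\SCVF_{p,e}$ which is separable over $K$. It is therefore an elementary extension of $K$.

Define $X$ by a quantifier-free formula as in Fact~\ref{F:SC}(2). By Proposition~\ref{P:Cb}(1), the field $K\langle a\rangle$ is closed under the $\lambda$-functions. So the terms of this formula, evaluated at $a$, are elements of $K\langle a\rangle$, and they do not depend on $w$. They all lie in $K(x_n)$ for some $n$, which we now fix. Put $V=V_{n,1}$, and let $Z\subseteq\bP(V_L)$ be the locus of $x_n$. It is irreducible, as $L/K$ is purely inseparable. Writing the terms as quotients of forms on $V$, we obtain a set $Y\subseteq Z$, quantifier-free definable in $(L,V_L)$ with parameters from $K$ and $V$, such that
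\begin{equation}\label{E:XY}
K'_w\models a\in X\iff K'_w\models x_n\in Y\qquad\text{for every }w.
\end{equation}

Say that two definable subsets of $Z$ have the same \emph{germ} if their symmetric difference is not Zariski dense in $Z$. By Fact~\ref{F:ACVF}(2), the pair $\eta$ formed by $Z$ and the germ of $Y$ is an imaginary of $(L,V_L)$.

\begin{claim}\label{Cl:germ}
An automorphism $\sigma$ of $K$ that fixes $\mathfrak q$ fixes $\eps$ if and only if it fixes $\eta$.
\end{claim}

\begin{proof}
By Proposition~\ref{P:Cb}(2), $\sigma$ extends to a field automorphism $\tau$ of $K'$ fixing $a$ and $x_n$. In particular $\sigma$ fixes $V$ and $Z$. As $\tau$ permutes the valuations $w$, transporting \eqref{E:XY} by $\tau$ gives
\[
K'_w\models a\in\sigma X\iff K'_w\models x_n\in\sigma Y\qquad\text{for every }w.
\]
By compactness, $Y$ and $\sigma Y$ have the same germ if and only if they contain the same generic points of $Z$ in every valued extension of $L$. The types of these generic points correspond to the valuations on $K(x_n)$ extending $v$, and each such valuation extends to $K'$. So $\sigma$ fixes $\eta$ if and only if
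\[
K'_w\models a\in X\leftrightarrow a\in\sigma X\qquad\text{for every }w.
\]
This holds if $\sigma X=X$. Conversely, if it holds, then the original valuation of $K'$ shows that the classes $X$ and $\sigma X$ meet, so they are equal.
\end{proof}

Let $s$ be given by Proposition~\ref{P:descent} for $V$ and $\eta$. Every element of $\Aut(K/A)$ fixes $\mathfrak q$ and $\eps$. By Proposition~\ref{P:Cb}(2) and Claim~\ref{Cl:germ}, it fixes $s$ and all the $V_{i,d}$, so these lie in $A$. By the same two statements, an automorphism that fixes $s$ and all the $V_{i,d}$ fixes $\mathfrak q$ and $\eta$, and hence $\eps$. Thus $\eps\in\dcl(s')$ for a finite tuple $s'\in\acl(\eps)$ from the sorts $\bB(W)$.

By Remark~\ref{R:finite}, it remains to code the finite set $\Sigma$ of conjugates of $s'$ over $\eps$. Regard the entries of $s'$ as classes of modules in the summands of a single natural space. Let $V'$ be the span of all the modules occurring in $\Sigma$. It is finite dimensional and $\Sigma$-definable, and we may assume it is non-zero. The map $M\mapsto\cO(L)M$ is injective on homothety classes, since $\cO(L)M\cap V'=M$ and $\Gamma(L)=\Gamma(K)$. So $\Sigma$ gives an imaginary $\eta'$ of $(L,V'_L)$, and an automorphism fixes $\Sigma$ if and only if it fixes $V'$ and $\eta'$. Proposition~\ref{P:descent} concludes the proof.
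\end{proof}

In finite imperfection degree, one layer of tensor products is enough.

\begin{corollary}\label{C:finite}
If $e$ is finite, $\SCVF_{p,e}$ eliminates imaginaries down to the sorts $\bB(W_{n,d}^{\oplus m})$, where $W_{n,d}$ is the $d$-th tensor power of $K^{1/p^n}$ over $K$.
\end{corollary}

\begin{proof}
We have $K^{1/p^n}\cong F_*^nK$. There are equivariant embeddings of $W_{n,d}$ into $W_{n+1,d}$ and into $W_{n,d+1}$, and $F_*W_{n,d}$ is an equivariant quotient of $W_{n+1,d}$ for $d\geq1$. By induction, every natural space is isomorphic to $E_1/E_0$ for invariant subspaces $E_0\subseteq E_1$ of some $W_{n,d}^{\oplus m}$. These spaces are finite dimensional, so taking preimages in $E_1$ embeds $\bB(E_1/E_0)$ equivariantly into $\bB(W_{n,d}^{\oplus m})$.
\end{proof}

\section{Necessity of the new sorts}\label{S:sharp}

\begin{theorem}\label{T:sharp}
Let $e\geq1$, $n\in\N$, $q=p^n$ and $t\in K\setminus K^{(p)}$. The code $\eps$ of
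\[
X_t=t+K^{(pq)}+\m^{(pq)}t^q
\]
is not interdefinable with any tuple made of imaginaries of the pure field and of elements of sorts $\bB(W)$ with $W$ of height at most $n$.
\end{theorem}

By Remark~\ref{R:geometric}, the case $n=0$ covers the geometric sorts.

\begin{proof}
We construct an automorphism that moves $\eps$ but fixes every element of $\dcl(\eps)$ in the allowed sorts.

Let $C\subseteq K^{(\infty)}$ be a small perfect non-trivially valued subfield. Extend $t$ to a $p$-independent tuple $b=(t,b')$ of length $e$, countable if $e=\infty$. The separable closure $K_0$ of $C(b)$ has $p$-basis $b$, so $K_0\prec K$. Let $\n=\{x\in K\mid v(x)>\Gamma(K_0)\}$. It is the maximal ideal of a henselian valuation ring $\cO'\supseteq K_0$ of $K$.

Call a pair $(u,c)$ from $K^{(\infty)}$ \emph{admissible} if it is algebraically independent over $K_0$ and $\delta=ut^q+c$ lies in $\n$. By saturation and the density of $K^{(\infty)}$, there are admissible pairs with $u\in\m$ and admissible pairs with $u\notin\m$.

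Let $(u,c)$ be admissible. By Hensel's lemma, there is a unique $C(b')$-embedding $\sigma\colon K_0\to\cO'$ with $\sigma t=t+\delta$ and $\sigma x-x\in\n$ for all $x\in K_0$. It preserves the valuation. The tuple $\sigma b$ is $p$-independent in $K$, because $d(\sigma t)$ is a non-zero multiple of $dt$. So $\sigma$ is elementary, and we extend it to an automorphism $\sigma_{u,c}$ of $K$.

\begin{claim}\label{Cl:moves}
The automorphism $\sigma=\sigma_{u,c}$ fixes $\eps$ if and only if $u\in\m$.
\end{claim}

\begin{proof}
The elements $1$ and $t^q$ are linearly independent over $K^{(pq)}$, so $\sigma t\in X_t$ if and only if $u\in\m$. This shows that the condition is necessary. If $u\in\m$, it remains to check that $\sigma$ fixes the group $K^{(pq)}+\m^{(pq)}t^q$. For $n\geq1$ this holds because $(\sigma t)^q-t^q=\delta^q\in K^{(pq)}$. For $n=0$ it holds because $\sigma t=(1+u)t+c$ and $1+u$ is the $p$-th power of a unit.
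\end{proof}

\begin{claim}\label{Cl:pure}
Every $\sigma_{u,c}$ fixes all imaginaries of the pure field that lie in $\dcl(\eps)$.
\end{claim}

\begin{proof}
Such an imaginary is represented by a tuple $y$ from $K_0$, and it is fixed by $\sigma_{u,c}$ when $u\in\m$. So it is enough to show that the ring type of $(y,\sigma_{u,c}y)$ does not depend on the admissible pair.

Let $H_\delta\subseteq K$ be the henselization of $K_0(\delta)$ with respect to $\cO'$, which induces the $\delta$-adic valuation on that field. It contains $\sigma_{u,c}K_0$. Let $P=K_0(u^{1/p^\infty},c^{1/p^\infty})\subseteq K$. This field is purely inseparable over a purely transcendental extension of $K_0(\delta)$, so it is linearly disjoint from $H_\delta$ over $K_0(\delta)$. The tuple $b$ is a $p$-basis of $H_\delta P$, so $K/H_\delta P$ is separable.

Let $(u',c')$ be another admissible pair, with associated $\delta'$ and $P'$. The $K_0$-isomorphism $H_\delta\to H_{\delta'}$ of valued fields that sends $\delta$ to $\delta'$ maps $\sigma_{u,c}y$ to $\sigma_{u',c'}y$, by uniqueness in Hensel's lemma. By linear disjointness, it combines with the $K_0$-isomorphism $P\to P'$ that sends $(u,c)$ to $(u',c')$. The resulting map is elementary in the language of rings, by Fact~\ref{F:SC}(1).
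\end{proof}

Fix $\sigma=\sigma_{u,c}$. For a natural space $W$, let $W(K_0)$ be the set of its elements represented by tuples from $K_0$. It is a $K_0$-vector space, and $K_0$-independent elements of it are $K$-independent since $K_0\prec K$. For $I\subseteq K$, let $I\,W(K_0)$ be the set of finite sums $\sum\alpha_iw_i$ with $\alpha_i\in I$ and $w_i\in W(K_0)$.

\begin{claim}\label{Cl:close}
If $W$ has height $h\leq n$ and $w\in W(K_0)$, then $\sigma w-w\in\n^{(p^{n-h})}W(K_0)$.
\end{claim}

\begin{proof}
For $W=K$, write $w=\sum_Iw_I^qb^I$ with $w_I\in K_0$. Both $\sigma(w_I)^q-w_I^q$ and $\sigma t-t=\delta$ lie in $\n^{(q)}$, and $\sigma$ fixes $b'$, so the claim follows by expanding $\sigma w$. It passes to direct sums and tensor products, because the sets $\n^{(p^j)}$ decrease with $j$ and are closed under multiplication. It passes from $W$ to $F_*W$, because $\alpha^{p^j}w$ in $W$ is $\alpha^{p^{j-1}}\cdot w$ in $F_*W$.
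\end{proof}

Now let $s\in\bB(W)\cap\dcl(\eps)$, with $W$ of height at most $n$. As $K_0\prec K$, the class $s$ has a representative $M$ whose largest subspace $D$ has a basis in $W(K_0)$ and which has an adapted family $(e_j)$ in $W(K_0)$. The space $D$ and the span $U$ of $M$ are imaginaries of the pure field in $\dcl(\eps)$, so $\sigma$ fixes them by Claim~\ref{Cl:pure}. By Claim~\ref{Cl:close},
\[
\sigma e_j-e_j\in U\cap\n W(K_0)\subseteq D+\sum_l\n e_l,
\]
where the inclusion is seen by completing the basis of $D$ and the $e_l$ to a basis of $W(K_0)$. By Lemma~\ref{L:modules}(1), $\sigma M=M$.

So every $\sigma_{u,c}$ fixes all elements of $\dcl(\eps)$ in the allowed sorts. When $u\notin\m$, it moves $\eps$ by Claim~\ref{Cl:moves}.
\end{proof}

\section{Definable types and metastability}\label{S:meta}

A theory has \emph{density of definable types} if every non-empty definable set $X$ contains an $\acl(\code X)$-definable type. It has the \emph{invariant extension property} if every type over a set $A=\acl(A)$ has a global $A$-invariant extension. Following \cite{HHM08} and \cite[Section~6]{HKR}, it is \emph{metastable} over $\Gamma$ if it has the invariant extension property and every small set is contained in a small set $C$ such that $\tp(a/C\Gamma(\dcl(Ca)))$ is stably dominated for all tuples $a$.

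\begin{lemma}\label{L:forks}
If $e\geq2$, there is a non-empty definable set $X\subseteq K$ that forks over $\code X$.
\end{lemma}

\begin{proof}
Let $t_1,t_2$ be $p$-independent, and let
\[
X=\{\alpha^p+\beta_1^pt_1+\beta_2^pt_2\mid\alpha,\beta_1,\beta_2\in K,\ (\beta_1,\beta_2)\neq(0,0)\}.
\]
Let $X_1\subseteq X$ be given by $\beta_1/\beta_2\in\cO$, and $X_2\subseteq X$ by $\beta_2/\beta_1\in\cO$. Then $X=X_1\cup X_2$. By symmetry, it suffices to show that $X_1$ divides over $\code X$.

Let $u\in K$. By density of $K^{(p)}$, choose $c\in K$ such that $t_2'=t_2+u^pt_1+c^p$ satisfies $v(t_2'-t_2)>\Gamma(\mathbb F_p(t_1,t_2))$. The pair $(t_1,t_2')$ is $p$-independent and generates a valued field isomorphic to the one generated by $(t_1,t_2)$. So some automorphism sends $(t_1,t_2)$ to $(t_1,t'_2)$. It fixes $X$, and it maps $X_1$ to the set given by $\beta_1/\beta_2\in u+\cO$. Letting $u$ vary, we get infinitely many pairwise disjoint conjugates of $X_1$ over $\code X$.
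\end{proof}

\begin{lemma}\label{L:one}
If $e=1$, the set $K\setminus K^{(p)}$ contains a $\emptyset$-definable type.
\end{lemma}

\begin{proof}
Let $t\in K\setminus K^{(p)}$. Let $\phi_t(x)=\sum_iD_i(x)T^i$ be the unique ring morphism $K\to K[[T]]$ with $D_0=\mathrm{id}$ and $\phi_t(t)=t+T$. The $D_i$ form a $t$-definable Hasse derivation. Let $\pi_t(x)$ be the set of conditions
\[
v(D_ix)<v(y)\quad\text{for all non-zero }y\in K(D_0x,\dots,D_{i-1}x)\text{ and all }i\in\N.
\]

These conditions are consistent. Indeed, let $q$ be a power of $p$, and let $x=\sum_{i<q}y_i^qt^i$, with $y_i\in K'\succ K$ algebraically independent over $K$. The elements $D_0x,\dots,D_{q-1}x$ are obtained from the $y_i^q$ by an invertible triangular matrix over $K$, so they are algebraically independent too. We may thus put the required valuation on the field they generate and extend it to $K'$, which remains an elementary extension of $K$.

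Under $\pi_t$, the valuation of a polynomial over $K$ in the $D_ix$ is that of its lexicographically leading term. By quantifier elimination with Hasse derivations \cite[Section~2]{HKR}, $\pi_t$ is therefore a complete definable type. It implies $D_1x\neq0$, so it concentrates on $K\setminus K^{(p)}$.

Let $t'\in K\setminus K^{(p)}$ be another element, with associated operators $D'_i$. Put $h=\phi_{t'}(t)-t\in TK[[T]]$; its linear coefficient is non-zero. The morphisms $x\mapsto\phi_{t'}(x)$ and $x\mapsto\phi_t(x)(h)$ both lift the identity and agree on $t$, so they are equal. Hence $D'_i=\sum_{j\leq i}c_{ij}D_j$ with $c_{ij}\in K$ and $c_{ii}\neq0$. It follows that $\pi_{t'}=\pi_t$, so this type is fixed by all automorphisms.
\end{proof}

\begin{theorem}\label{T:meta}
The following are equivalent.
\begin{enumerate}
\item $e\leq1$.
\item $\SCVF_{p,e}$ has density of definable types.
\item $\SCVF_{p,e}$ has the invariant extension property.
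\item $\SCVF_{p,e}$ is metastable over $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By compactness (2) implies (3), and (4) implies (3) by definition. A global type that is invariant over $\acl(\code X)$ does not fork over $\code X$, so (3) implies (1) by Lemma~\ref{L:forks}.

It remains to deduce (2) and (4) from (1). For $e=0$ they are known \cite{Hru14,HHM08}, so let $e=1$. For (2), it suffices to consider non-empty definable sets $X\subseteq K^m$. Each $t\in K\setminus K^{(p)}$ defines a Hasse derivation, so by \cite[Theorem~B]{HKR} the set $X$ contains an $\acl(\code X t)$-definable type. Lemma~\ref{L:one} and Fact~\ref{F:trans}, applied to $(K\setminus K^{(p)})\times X$, give an $\acl(\code X)$-definable type in $X$. This proves (2), and hence (3). Finally, the theory with $t$ named is metastable \cite[Theorem~C]{HKR}, and adding $t$ to the sets $C$ that witness this proves (4).
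\end{proof}

\end{document}
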